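\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\clip}[1]{\langle #1\rangle_\tau}

\begin{document}
\pagestyle{headings}
\title{Fourier Transform Complexity Tradeoffs Without Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Fast Fourier Transform (FFT) runs in place, uses $O(n\log n)$ planar rotations, and keeps every intermediate map orthogonal. In 2014, Ailon proved that an in-place algorithm which is faster by a factor of $b$ must overflow or underflow by a factor of $\Omega(\sqrt b)$ in $\Omega(n)$ orthogonal directions, at $\Omega(n)$ different steps. Most of his proof is a delicate estimate of the quasi-entropy of the Fourier matrix after a projection.

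We prove the same theorem in about a page. In place of quasi-entropy we use a sum of matrix entries clipped at the levels $1/2,1/4,\dots,1/n$. Clipping is $1$-Lipschitz, so the effect of a projection is bounded by one use of Cauchy-Schwarz. The effect of a rotation is bounded by a geometric series. The constants are explicit, and the argument applies unchanged to every orthogonal matrix with small entries, including the real form of the discrete Fourier transform.
\end{abstract}

\section{Introduction}

For $n$ a power of $2$, the normalized Walsh-Hadamard transform is the $n\times n$ orthogonal matrix
$$F=\left(\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\right)^{\otimes\log n}\ .$$
Its counterpart for a cyclic group, the discrete Fourier transform (DFT) on $d$ points, is the unitary matrix with entries $d^{-1/2}e^{-2\pi ik\ell/d}$. We view the DFT as a real orthogonal matrix of order $n=2d$ by separating real and imaginary parts. Both transforms can be computed in $O(n\log n)$ operations, the DFT by the FFT of Cooley and Tukey \cite{CT}. The only further fact we use about them is that their entries are small.

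Matching lower bounds depend on the model. Morgenstern \cite{Mor} obtained one in 1973 for the unnormalized transform and bounded coefficients, using determinants. Some restriction is necessary: a recent preprint \cite{OAI} computes the DFT in $O(n(\log n)^{1-10^{-13}})$ exact complex operations with unrestricted coefficients, and makes no claim of numerical stability. This adds interest to results that quantify the numerical price of a speedup.

Ailon \cite{Ailon13} proved an $\Omega(n\log n)$ bound for the normalized transform when only $2\times2$ unitary gates are allowed, by following the Shannon entropy of the squared matrix entries. In \cite{Ailon16} he also allowed multiplication by constants. He introduced the \emph{quasi-entropy} of a matrix $M$, the sum of $-x\log|x|$ over the products $x=M(i,j)M^{-T}(i,j)$, and deduced that a speedup by a factor of $b$ forces an intermediate map of condition number $\Omega(b)$.

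In \cite{Ailon15}, Ailon showed that there are in fact $\Omega(n)$ independent bottlenecks of this kind. He finds them greedily, each time projecting away the directions already found. The difficulty is to show that the gap in quasi-entropy between $\Id$ and $F$ survives the projections \cite[Lemma~6.1]{Ailon15}. The proof sorts the entries of the projected Fourier matrix into four classes by size, subdivides further, and estimates logarithms in each class. The identity matrix needs a second argument, and the DFT needs a modified potential, whose analysis is omitted there. Later work \cite{Ailon16b,AY} continues to use quasi-entropy, and we know of no other proof of the theorem.

\subsection{Our Contribution}

We give a short proof of the main result of \cite{Ailon15} (Theorem~5.1 there and Theorem~\ref{thm:many} here). The new ingredient is a piecewise linear potential, for which the lemma on projections follows from Lipschitz continuity. We need no entropy inequality, no calculus and no classification of the matrix entries. The whole proof is in Appendices~\ref{app:step}--\ref{app:many}, and it uses no outside result beyond Cauchy-Schwarz.

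The outline is Ailon's. The products of entries of $M$ and $M^{-T}$, the use of their invariance properties, the two projections and the greedy selection all come from \cite{Ailon16,Ailon15}. Truncation at dyadic levels is a standard device in analysis. Our two estimates are elementary analogues of known properties of $x\log|x|$: its approximate additivity, as used by Kalton and Peck \cite{KP}, and the continuity bound of Fannes \cite{Fannes}. We bypass the quasi-entropy estimates of \cite{Ailon15} and do not reprove them.

\section{Computational Model and Notation}\label{sec:model}

We use the in-place model of \cite{Ailon16,Ailon15}. The memory holds a vector in $\R^n$, initially the input. A \emph{rotation} gate applies a planar rotation to two coordinates. A \emph{constant} gate multiplies one coordinate by a nonzero real. An algorithm with $m$ gates is written $\A_n=(M^{(0)}=\Id,M^{(1)},\dots,M^{(m)})$, where $M^{(t)}$ is the product of the first $t$ gates. We put
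$$N^{(t)}=(M^{(t)})^{-T}\ ,$$
the inverse transpose. Let $T\subseteq[m]$ be the set of times at which the gate is a rotation, and for $t\in T$ let $I_t$ be the two coordinates it acts on.

We write $A(i,:)$ for a row of $A$, $A(I,:)$ for a set of rows, $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. Projections are orthogonal, and logarithms are to base $2$.

From now on, $F$ is any orthogonal $n\times n$ matrix and $L\ge1$ is an integer such that
\begin{equation}\label{eq:flat}
F(i,j)^2\le 2^{-L}\qquad\mbox{for all }i,j\in[n]\ .
\end{equation}
For the Walsh-Hadamard transform we take $L=\log n$. For the DFT with $n\ge4$, the squared entries are at most $2/n$. There we take $L=\lfloor\log(n/2)\rfloor$, so that $\log n<L+2\le 3L$.

\subsection{Numerical Architecture}

The terms overflow and underflow refer to a machine with words of fixed range and precision. For a standard Gaussian input, word $i$ at time $t$ has standard deviation $\|M^{(t)}(i,:)\|$, so a long row of $M^{(t)}$ means \emph{overflow}. An error of $\varepsilon$ in that word has the same effect as moving the input by $\varepsilon N^{(t)}(i,:)^T$, so a long row of $N^{(t)}$ means \emph{underflow}. This interpretation, developed in \cite{Ailon15}, plays no role in the proofs.

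\section{The Clipped Potential Function}\label{sec:potential}

For $\tau>0$, let $\clip{x}=\max\{-\tau,\min\{x,\tau\}\}$ be the real number $x$ clipped to $[-\tau,\tau]$. Clearly
\begin{equation}\label{eq:clip}
\clip{x}=x\ \mbox{ if }|x|\le\tau\ ,\qquad |\clip{x}|\le\tau\ ,\qquad |\clip{x}-\clip{y}|\le|x-y|\ .
\end{equation}
We call $1/2,1/4,\dots,2^{-L}$ the \emph{levels}. For $A,B\in\R^{n\times n}$, define
$$\Psi(A,B)=\sum_{\mbox{\scriptsize levels }\tau}\ \sum_{i,j}\clip{A(i,j)B(i,j)}\ .$$
For nonsingular $M$ and matrices $P,Q\in\R^{n\times n}$, let $\Psi_{P,Q}(M)=\Psi(MP,M^{-T}Q)$.

By (\ref{eq:flat}), no level clips the numbers $F(i,j)^2$, whose sum is $n$. On the other hand, every level clips the $n$ ones of the identity to at most $1/2$. Hence
\begin{equation}\label{eq:ends}
\Psi(F,F)=nL\ ,\qquad \Psi(\Id,\Id)\le nL/2\ .
\end{equation}

For comparison with quasi-entropy, $\sum_\tau\clip{x}=-x\log|x|+O(|x|)$ when $2^{-L}\le|x|\le1$. But $-x\log|x|$ has unbounded slope at $0$, while $\sum_\tau\clip{x}$ has slope between $0$ and $L$ everywhere.

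\section{An Ill Conditioned Bottleneck from Speedup}

The potential has $L$ levels, but what one gate can contribute to it does not grow with $L$.

\begin{thm}\label{thm:step}
For every in-place algorithm $\A_n$ and all $P,Q\in\R^{n\times n}$,
$$\Psi_{P,Q}(M^{(m)})-\Psi_{P,Q}(\Id)\ \le\ 8\sum_{t\in T}\|M^{(t)}(I_t,:)P\|_F\,\|N^{(t)}(I_t,:)Q\|_F\ .$$
\end{thm}

The proof is in Appendix~\ref{app:step}. To see what the theorem says, take $P=Q=\Id$ and suppose that $\A_n$ computes $F$ with at most $nL/b$ rotations. By (\ref{eq:ends}) the left side is at least $nL/2$, so some term of the sum is at least $b/16$. The corresponding $M^{(t)}$ has condition number at least $b/32$, which is the bound of \cite{Ailon16}.

\section{Many Independent Bottlenecks}

\begin{thm}\label{thm:many}
Let $b>0$, and let $\A_n$ be an in-place algorithm computing $F$ with at most $nL/b$ rotations and any number of constant gates. Then there are an integer $n'>n/256$ and pairs $(t_1,i_1),\dots,(t_{n'},i_{n'})$ for which one of the following holds.
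\begin{itemize}
\item[(i)] (Severe Overflow) There are orthonormal $v_1,\dots,v_{n'}\in\R^n$ such that for all $j\in[n']$,
$$M^{(t_j)}(i_j,:)P_j=\alpha_jv_j^T\quad\mbox{with}\quad\alpha_j\ge\sqrt b/8\ ,$$
where $P_j$ projects onto $\{v_1,\dots,v_{j-1}\}^\perp$.
\item[(ii)] (Severe Underflow) There are orthonormal $u_1,\dots,u_{n'}\in\R^n$ such that for all $j\in[n']$,
$$(M^{(t_j)})^{-T}(i_j,:)Q_j=\gamma_ju_j^T\quad\mbox{with}\quad\gamma_j\ge\sqrt b/8\ ,$$
where $Q_j$ projects onto $\{u_1,\dots,u_{j-1}\}^\perp$.
\end{itemize}
In either case, gate $t_j$ is a rotation acting on coordinate $i_j$ for every $j$, and there are at least $n'/2$ distinct times among $t_1,\dots,t_{n'}$.
\end{thm}

The proof, in Appendix~\ref{app:many}, combines Theorem~\ref{thm:step} with Lemma~\ref{lem:proj} below.

The theorem contains \cite[Theorem~5.1]{Ailon15}, whose hypothesis is $m=(n\log n)/b$. For the Walsh-Hadamard transform this is immediate, since $L=\log n$. For the DFT we have $m\le nL/(b/3)$, so the theorem applies with $b/3$ in place of $b$ and gives $\alpha_j\ge\sqrt b/14$ or $\gamma_j\ge\sqrt b/14$. Nonzero multiples of $F$ are covered too, since $F$ is obtained from them by appending constant gates.

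\section{Main Technical Lemma}

Removing a small constant fraction of the dimensions costs at most half of the gap guaranteed by (\ref{eq:ends}).

\begin{lem}\label{lem:proj}
If $P$ and $Q$ are projections whose kernels have dimension at most $n/256$, then
$$\Psi_{P,Q}(F)-\Psi_{P,Q}(\Id)\ge nL/4\ .$$
\end{lem}

The lemma takes the place of \cite[Lemma~6.1]{Ailon15}. Its proof, in Appendix~\ref{app:proj}, treats $F$ and $\Id$ by the same estimate.

\section{Future Work}

We have not optimized the constants. A more substantial question is whether $\sqrt b$ can be replaced by a faster growing function of $b$. Theorem~\ref{thm:step} charges each rotation the product of two norms, so our argument gives nothing beyond this order. It would be interesting to know what the constructions of \cite{OAI} imply in the opposite direction.

The extension to algorithms that leave arbitrary data in extra memory, asked for in \cite{Ailon15}, is also not addressed here.

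\appendix

\section{Proof of Theorem~\ref{thm:step}}\label{app:step}

We follow the pair $(A,B)=(M^{(t)}P,\,N^{(t)}Q)$ as $t$ grows. A gate with matrix $G$ sends it to $(GA,\,G^{-T}B)$. A constant gate multiplies a row of $A$ by $c$ and the same row of $B$ by $1/c$, so it leaves $\Psi(A,B)$ unchanged.

A rotation at time $t$ applies the same planar rotation to the rows $I_t$ of $A$ and of $B$. Fix a column $j$. Let $y,z\in\R^2$ be its entries in these rows of $A$ and $B$ after the gate, let $y',z'$ be the entries before it, and put $w_j=\|y\|\|z\|$. Rotations preserve inner products and norms, so
$$y_1z_1+y_2z_2=y'_1z'_1+y'_2z'_2\ ,$$
and all four products have absolute value at most $w_j$. At level $\tau$, the contribution of column $j$ to $\Psi$ changes by
$$\clip{y_1z_1}+\clip{y_2z_2}-\clip{y'_1z'_1}-\clip{y'_2z'_2}\ .$$
This is $0$ if $\tau\ge w_j$, because nothing is clipped, and it is at most $4\tau$ in any case. The levels below $w_j$ are distinct powers of $2$, so they sum to at most $2w_j$. By Cauchy-Schwarz, the gate therefore increases $\Psi$ by at most
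$$8\sum_j w_j\ \le\ 8\,\|M^{(t)}(I_t,:)P\|_F\,\|N^{(t)}(I_t,:)Q\|_F\ .$$
Summing over $t\in T$ proves the theorem. \qed

\section{Proof of Lemma~\ref{lem:proj}}\label{app:proj}

Let $U$ be an orthogonal matrix, and put $A=UP$ and $B=UQ=U^{-T}Q$. Then $\|A-U\|_F^2=\dim\ker P\le n/256$, and likewise for $B$. Also $\|B\|_F\le\|U\|_F=\sqrt n$. Applying the identity $xy-u^2=(x-u)y+u(y-u)$ to each entry, and then Cauchy-Schwarz, we get
$$\sum_{i,j}\left|A(i,j)B(i,j)-U(i,j)^2\right|\ \le\ \|A-U\|_F\|B\|_F+\|U\|_F\|B-U\|_F\ \le\ n/8\ .$$
Clipping is $1$-Lipschitz and there are $L$ levels, so $|\Psi_{P,Q}(U)-\Psi(U,U)|\le nL/8$. Taking $U=F$ and $U=\Id$ and using (\ref{eq:ends}),
$$\Psi_{P,Q}(F)-\Psi_{P,Q}(\Id)\ \ge\ nL/2-2\cdot nL/8\ =\ nL/4\ .$$
This proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

Put $\theta=\sqrt b/8$. We run Gram-Schmidt greedily on the rows $M^{(t)}(i,:)$ with $t\in T$ and $i\in I_t$. In round $j$, let $P_j$ project onto $\{v_1,\dots,v_{j-1}\}^\perp$. If one of these rows has $\|M^{(t)}(i,:)P_j\|\ge\theta$, set $(t_j,i_j)=(t,i)$ and write $M^{(t)}(i,:)P_j=\alpha_jv_j^T$ with $\alpha_j\ge\theta$ and $\|v_j\|=1$. Otherwise stop, and set $P=P_j$.

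The $v_j$ are orthonormal, so the process stops, having chosen $k=\dim\ker P$ rows. The row chosen in round $j$ lies in the span of $v_1,\dots,v_j$, so it is never chosen again. Hence each time $t$ occurs at most twice. If $k>n/256$, all the claims of case (i) hold with $n'=k$.

Run the same process separately on the rows $N^{(t)}(i,:)$, and call its final projection $Q$. If $\dim\ker Q>n/256$, all the claims of case (ii) hold.

Suppose that both kernels have dimension at most $n/256$. By the stopping rule, $\|M^{(t)}(I_t,:)P\|_F$ and $\|N^{(t)}(I_t,:)Q\|_F$ are both less than $\sqrt2\,\theta$ for every $t\in T$. Since $|T|\le nL/b$, Lemma~\ref{lem:proj} and Theorem~\ref{thm:step} give
$$\frac{nL}4\ \le\ \Psi_{P,Q}(F)-\Psi_{P,Q}(\Id)\ <\ 8\cdot\frac{nL}b\cdot2\theta^2\ =\ \frac{nL}4\ ,$$
a contradiction. \qed

\end{document}
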